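\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\cl}{\mathrm{c}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}


\begin{document}

\title[A short proof for the magnetopolaron]{A short proof of the energy asymptotics\\ for a polaron in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Frank and Geisinger on the ground state energy of a polaron in a magnetic field $B\to\infty$. A single lower bound covers both the Fr\"ohlich and the Pekar model. For the Fr\"ohlich model it also yields the third term of the expansion and improves the remainder from $O((\ln B)^{3/2})$ to $O(\ln B)$. The main step is to complete a square with a function of the number of phonons on either side of the electron.
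\end{abstract}

\maketitle

\section{Introduction and main results}

A quantum field that interacts strongly with a particle can often be replaced by a classical one. Rigorous justifications of this replacement usually approximate the field by finitely many modes, and much of the work goes into controlling that approximation. In this paper we show that for a polaron in a strong magnetic field the approximation can be avoided altogether.

A polaron consists of an electron and the polarization that it induces in an ionic crystal; see \cite{GeLo} for background. We place the electron in a constant magnetic field of strength $B>0$ along the $x_3$-axis and write
$$
A(x)=\tfrac B2(-x_2,x_1,0)\,,\qquad p_j=-i\partial_j+A_j\,,\qquad H_B=p_1^2+p_2^2\,.
$$
Recall that $H_B\geq B$. There are two standard models for the polarization, and we use the units of \cite{FrGe} for both.

In the \emph{Fr\"ohlich model} the polarization is a Bose field. With a coupling constant $\alpha>0$, the Hamiltonian in $L^2(\R^3)\otimes\F$ is
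\begin{equation}
\label{eq:ham}
\mathfrak h=H_B+p_3^2+\N+\frac{\sqrt\alpha}{2\pi}\int_{\R^3}\left(e^{ik\cdot x}a_k+e^{-ik\cdot x}a_k^*\right)\frac{dk}{|k|}\,.
\end{equation}
Here $\F$ is the symmetric Fock space over $L^2(\R^3)$, $[a_k,a_{k'}^*]=\delta(k-k')$ and $\N=\int a_k^*a_k\,dk$. We regard $\mathfrak h$ as a quadratic form on the space $\mathcal Q$ of vectors $\Psi$ for which $\N^{1/2}\Psi$ and all $p_j\Psi$ are square integrable. As usual, the last term is the limit as $\Lambda\to\infty$ of the integral over $|k|\leq\Lambda$; see the remark after Lemma \ref{lem:comm}. We set
$$
E_B^\q=\inf\left\{(\Psi,\mathfrak h\Psi):\ \Psi\in\mathcal Q,\ \|\Psi\|=1\right\}.
$$

In the \emph{Pekar model} the polarization is classical and has been minimized out. This leaves the functional
$$
\mathcal E_B[\phi]=\sum_{j=1}^3\|p_j\phi\|^2-\frac\alpha2\iint_{\R^3\times\R^3}\frac{|\phi(x)|^2|\phi(y)|^2}{|x-y|}\,dx\,dy
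$$
on the magnetic Sobolev space $H^1_A(\R^3)$. Its infimum under the constraint $\|\phi\|=1$ is denoted by $E_B^\cl$. Pekar's product ansatz \cite{Pek}, which we recall in Section \ref{sec:upper}, gives
\begin{equation}
\label{eq:pekar}
E_B^\q\leq E_B^\cl\,.
\end{equation}

We shall prove that the two energies have the same three-term expansion.

\begin{theorem}[Fr\"ohlich and Pekar models]
\label{thm:main}
Fix $\alpha>0$ and let $E_B$ be either $E_B^\q$ or $E_B^\cl$. Then
$$
E_B=B-\frac{\alpha^2}{48}(\ln B)^2+\frac{\alpha^2}{12}(\ln B)(\ln\ln B)+O(\ln B)\quad\text{as}\quad B\to\infty\,.
$$
\end{theorem}

\begin{remark}
In terms of the effective coupling constant
\begin{equation}
\label{eq:lambda}
\lambda_B=\alpha\ln\frac{\sqrt B}{\ln B}=\alpha\left(\frac{\ln B}2-\ln\ln B\right)
\end{equation}
the assertion is that $E_B=B-\lambda_B^2/12+O(\ln B)$. By \eqref{eq:pekar} it suffices to bound $E_B^\cl$ from above and $E_B^\q$ from below.
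\end{remark}

The coefficient $-\alpha^2/48$ was predicted by Kochetov, Leschke and Smondyrev \cite{KoLeSm}, who related the problem to the one-dimensional polaron of Gross \cite{Gr}. The prediction was proved by Frank and Geisinger. They obtained the above expansion for $E_B^\cl$ \cite[Theorem 1.2]{FrGe} and its first two terms, with remainder $O((\ln B)^{3/2})$, for $E_B^\q$ \cite[Theorem 1.1]{FrGe}. Thus Theorem \ref{thm:main} contains both of their theorems. Ghanta \cite{Gh18} simplified their upper bound and extended the two-term result, with the same remainder, to a polaron in a Coulomb potential. He also conjectured the form of the next terms. Theorem \ref{thm:main} confirms the conjectured third term in the case without external potential, where it appears to be new for $E_B^\q$.

The lower bounds on the Fr\"ohlich energy in \cite{FrGe,Gh18} start with a reduction to the lowest Landau level, which requires a priori bounds on low energy states. After several momentum cut-offs they turn to the method of Lieb and Thomas \cite{LiTh}: the electron is localized, the phonon modes are grouped into blocks, and the blocks are treated with coherent states. The one-dimensional version of that method is written out in \cite{Gh15}. The Pekar lower bound in \cite{FrGe} is a separate argument. The lower bound below uses no Landau projection, a priori bounds, localization, blocks or coherent states. The magnetic field enters it only through $H_B\geq B$.

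Let us describe the idea. The constant $1/12$ comes from the inequality
$$
\int_\R|f'|^2\,dt-\lambda\int_\R|f|^4\,dt\geq-\frac{\lambda^2}{12}\qquad\text{for}\quad\|f\|=1\,,
$$
which goes back to Sz.-Nagy \cite{Nag}. A well-known way to see it is to expand $\int|f'+Wf|^2\,dt\geq0$ with $W(t)=\lambda\big(\int_{-\infty}^t|f|^2-\frac12\big)$. We carry out such an expansion directly for the quantized field, with $W$ depending on the phonons instead of on $f$. Given the positions of $n$ phonons on the line, we let $W(t)$ be a function of $n$ and of the number of phonons to the left of $t$. Then $W'$ is a sum of delta functions at the phonon positions. This is precisely what is needed to control the term in which the electron absorbs a phonon. The problem is thereby reduced to an inequality between numbers, Lemma \ref{lem:weights}.

Several ingredients are borrowed. High momenta are removed by the commutator method of Lieb and Yamazaki \cite{LiYa}, which we apply once, with direction-dependent weights. Treating the longitudinal and transverse directions differently, and merging the transverse modes at fixed $(x_1,x_2)$ into a one-dimensional field, are ideas of \cite[Section 6]{FrGe}. The trial function is that of \cite{FrGe}, with the length scale used in \cite{Gh18}. Step functions that count the particles to the left are familiar from the attractive delta Bose gas, where they are the logarithmic derivatives of McGuire's ground state \cite{McG}. We are not aware of an earlier use of them for a field with varying particle number.

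\bigskip

The plan of the paper is the following. Section \ref{sec:upper} contains the upper bound. In Section \ref{sec:lower} we deduce the lower bound, and with it Theorem \ref{thm:main}, from a one-dimensional estimate, Proposition \ref{pro:oned}. That estimate is proved in Section \ref{sec:oned}.

\bigskip

\emph{Notation.} We write $x=(x_\perp,x_3)$ and $k=(k_\perp,k_3)$ in $\R^2\times\R$, and $L=\ln B$. Constants $C$ depend only on $\alpha$. We always take $B$ large, so that in particular $0<\lambda_B\leq\alpha L$.

\section{The upper bound}
\label{sec:upper}

For normalized $\phi\in H^1_A(\R^3)$ let $\hat\rho(k)=\int e^{ik\cdot x}|\phi(x)|^2\,dx$. This function is bounded, and it is square integrable because $|\phi|\in H^1(\R^3)\subset L^4(\R^3)$. In Fourier space the Pekar functional reads
\begin{equation}
\label{eq:fourier}
\mathcal E_B[\phi]=\sum_{j=1}^3\|p_j\phi\|^2-\|z\|^2\,,\qquad z(k)=-\frac{\sqrt\alpha}{2\pi}\,\frac{\overline{\hat\rho(k)}}{|k|}\,.
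\end{equation}
Let $\Theta\in\F$ be the normalized coherent state with $a_k\Theta=z(k)\Theta$. In the state $\phi\otimes\Theta$ the last two terms of \eqref{eq:ham} have expectations $\|z\|^2$ and $-2\|z\|^2$. Hence this state has energy $\mathcal E_B[\phi]$, and \eqref{eq:pekar} follows.

\begin{proposition}
\label{pro:upper}
For all $B\geq C$ one has $E_B^\cl\leq B-\lambda_B^2/12+C\ln B$.
\end{proposition}

\begin{proof}
Put $\lambda=\lambda_B$ and
$$
\phi(x)=\sqrt{\frac B{2\pi}}\,e^{-B|x_\perp|^2/4}\,\sqrt\lambda\,f(\lambda x_3)\,,\qquad f(t)=\frac1{2\cosh(t/2)}\,.
$$
We have $\int f^2=1$, $\int(f')^2=1/12$ and $\int f^4=1/6$. Since $H_B\phi=B\phi$, the function $\phi$ is normalized and has kinetic energy $B+\lambda^2/12$. Moreover,
$$
\hat\rho(k)=e^{-|k_\perp|^2/2B}\sigma(k_3/\lambda)\,,\qquad\sigma(r)=\int_\R e^{irt}f(t)^2\,dt\,,
$$
where $\sigma$ is a Schwartz function with $\int|\sigma|^2=\pi/3$. From $e^{-s/B}\geq1-s/B$ we get
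$$
\int_{\R^2}\frac{e^{-|k_\perp|^2/B}}{|k|^2}\,dk_\perp=\pi\int_0^\infty\frac{e^{-s/B}}{s+k_3^2}\,ds\geq\pi\int_0^B\left(\frac1{s+k_3^2}-\frac1B\right)ds\geq\pi\left(\ln\frac B{k_3^2}-1\right).
$$
Substituting $k_3=\lambda r$, we find
$$
\|z\|^2\geq\frac{\alpha\lambda}{4\pi}\int_\R\left(\ln\frac B{\lambda^2}-1-\ln r^2\right)|\sigma(r)|^2\,dr\geq\frac{\alpha\lambda}{12}\ln\frac B{\lambda^2}-C\lambda\,.
$$
Finally, $\lambda\leq\alpha L$ gives $\alpha\ln(B/\lambda^2)\geq2\lambda-C$. Thus $\|z\|^2\geq\lambda^2/6-CL$, and the claim follows from \eqref{eq:fourier}.
\end{proof}

\section{The lower bound}
\label{sec:lower}

For $v\in L^2(\R^3)$ and measurable $\Omega\subset\R^3$ we write
$$
a_x(v)=\int_{\R^3}v(k)e^{ik\cdot x}a_k\,dk\,,\qquad\Phi(v)=a_x(v)+a_x(v)^*\,,\qquad\N_\Omega=\int_\Omega a_k^*a_k\,dk\,.
$$
If $v$ vanishes outside $\Omega$, we have the standard bounds
\begin{equation}
\label{eq:standard}
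\|a_x(v)\Psi\|\leq\|v\|\,\|\N_\Omega^{1/2}\Psi\|\,,\qquad\|a_x(v)^*\Psi\|\leq\|v\|\,\|(\N_\Omega+1)^{1/2}\Psi\|\,.
\end{equation}
The first of them implies
\begin{equation}
\label{eq:square}
\N_\Omega+\Phi(v)\geq-\|v\|^2\,.
\end{equation}
Operator inequalities are meant as inequalities between forms on $\mathcal Q$. By \eqref{eq:standard} the form $\Phi(v)$ is continuous on $\mathcal Q$. It is therefore enough to check them on the dense subspace $\mathcal D$ spanned by the vectors $\varphi\otimes a^*(\xi_1)\cdots a^*(\xi_n)|0\rangle$ with $\varphi\in C_c^\infty(\R^3)$, $n\geq0$ and $\xi_i\in L^2(\R^3)$.

We begin with a weighted form of the Lieb--Yamazaki bound \cite{LiYa}.

\begin{lemma}
\label{lem:comm}
Let $\epsilon_1,\epsilon_2,\epsilon_3>0$ and $q(k)=\sum_j\epsilon_jk_j^2$. Assume that $v\in L^2(\R^3)$ vanishes outside $\Omega$ and that $S=\int|v|^2q^{-1}\,dk$ is finite. Then for $\Psi\in\mathcal Q$
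\begin{equation}
\label{eq:comm}
|(\Psi,\Phi(v)\Psi)|\leq4\Big(S\sum_j\epsilon_j\|p_j\Psi\|^2\Big)^{1/2}\|(\N_\Omega+1)^{1/2}\Psi\|\,.
\end{equation}
In particular, $\N_\Omega+\Phi(v)\geq-4S\sum_j\epsilon_jp_j^2-1$.
\end{lemma}

\begin{proof}
The functions $u_j=\epsilon_jk_jv/q$ satisfy $\sum_jk_ju_j=v$ and $\sum_j\|u_j\|^2/\epsilon_j=S$. Since $[p_j,a_x(u_j)]=a_x(k_ju_j)$, we have for $\Psi\in\mathcal D$
$$
(\Psi,a_x(v)\Psi)=\sum_j\Big((p_j\Psi,a_x(u_j)\Psi)-(a_x(u_j)^*\Psi,p_j\Psi)\Big)\,.
$$
By \eqref{eq:standard} the modulus of this is at most $2\sum_j\|p_j\Psi\|\|u_j\|\|(\N_\Omega+1)^{1/2}\Psi\|$, and the Schwarz inequality in $j$ gives \eqref{eq:comm}. The last assertion follows from $4ab\leq4a^2+b^2$.
\end{proof}

\begin{remark}
Since $\int_{|k|>\Lambda}|k|^{-4}\,dk\to0$ as $\Lambda\to\infty$, the bound \eqref{eq:comm} shows that the limit defining the interaction in \eqref{eq:ham} exists for every $\Psi\in\mathcal Q$.
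\end{remark}

The constant $1/12$ is produced by the following estimate, whose proof we postpone to Section \ref{sec:oned}.

\begin{proposition}
\label{pro:oned}
Let $\lambda>0$. Assume that $v\in L^2(\R^3)$ vanishes outside $\Omega$ and satisfies
\begin{equation}
\label{eq:hyp}
2\pi\int_{\R^2}|v(k_\perp,k_3)|^2\,dk_\perp\leq\lambda\qquad\text{for a.e. }k_3\in\R\,.
\end{equation}
Then
$$
p_3^2+\N_\Omega+\Phi(v)\geq-\frac{\lambda^2}{12}-2\lambda-2\,.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of \eqref{eq:pekar} and Proposition \ref{pro:upper} it remains to show that $\mathfrak h\geq B-\lambda_B^2/12-CL$. Let $B$ be so large that $4\alpha\leq L<\sqrt B$. We split momentum space into
$$
\Omega_1=\{|k_\perp|<L\}\,,\qquad\Omega_2=\{L\leq|k_\perp|\leq\sqrt B\}\,,\qquad\Omega_3=\{|k_\perp|>\sqrt B\}\,.
$$
Let $v_i$ be the restriction of $\sqrt\alpha/(2\pi|k|)$ to $\Omega_i\cap\{|k|\leq\Lambda\}$. We bound
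$$
\mathfrak h_\Lambda=H_B+p_3^2+\sum_{i=1}^3\big(\N_{\Omega_i}+\Phi(v_i)\big)
$$
from below, uniformly in $\Lambda$.

\emph{Small transverse momenta.} We have
$$
\|v_1\|^2\leq\frac\alpha{4\pi^2}\int_{|k_\perp|<L}\frac\pi{|k_\perp|}\,dk_\perp=\frac{\alpha L}2\,,
$$
so \eqref{eq:square} gives $\N_{\Omega_1}+\Phi(v_1)\geq-\alpha L/2$.

\emph{Large transverse momenta.} We apply Lemma \ref{lem:comm} to $v_3$ with $\epsilon_1=\epsilon_2=L/B$ and $\epsilon_3=1/L$. Then $\int_\R q^{-1}\,dk_3=\pi\sqrt B/|k_\perp|$, and hence
$$
S\leq\frac\alpha{4\pi^2}\int_{|k_\perp|>\sqrt B}\frac{\pi\sqrt B}{|k_\perp|^3}\,dk_\perp=\frac\alpha2\,.
$$
Therefore
$$
\N_{\Omega_3}+\Phi(v_3)\geq-\frac{2\alpha L}B\,H_B-\frac{2\alpha}L\,p_3^2-1\,.
$$
Since $2\alpha L\leq B$, what remains of $H_B$ satisfies $(1-2\alpha L/B)H_B\geq B-2\alpha L$. What remains of $p_3^2$ is $mp_3^2$ with $m=1-2\alpha/L\in[\frac12,1]$.

\emph{Intermediate transverse momenta.} By \eqref{eq:lambda},
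$$
2\pi\int_{\R^2}|v_2|^2\,dk_\perp\leq\frac\alpha{2\pi}\int_{L\leq|k_\perp|\leq\sqrt B}\frac{dk_\perp}{|k_\perp|^2}=\lambda_B\,.
$$
Proposition \ref{pro:oned}, applied to $v_2/m$ with $\lambda=\lambda_B/m^2$, yields
$$
mp_3^2+\N_{\Omega_2}+\Phi(v_2)\geq m\left(p_3^2+\N_{\Omega_2}+\Phi(v_2/m)\right)\geq-\frac{\lambda_B^2}{12m^3}-\frac{2\lambda_B}m-2\,.
$$
The right side is at least $-\lambda_B^2/12-CL$, because $m^{-3}\leq1+C/L$ and $\lambda_B\leq\alpha L$.

Adding the three bounds we obtain $\mathfrak h_\Lambda\geq B-\lambda_B^2/12-CL$. Letting $\Lambda\to\infty$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{pro:oned}}
\label{sec:oned}

We first describe the phonons by their positions on a line. We then complete a square with arbitrary weights, and finally we choose the weights.

\subsection{Passage to position space}

Let $\Psi\in\mathcal D$. The operator in Proposition \ref{pro:oned} contains no derivatives in $x_\perp$, so we may prove the bound for each fixed $x_\perp$ and then integrate. We write $t=x_3$ and $\Psi(t)=\Psi(x_\perp,t)\in\F$. For $\xi\in L^2(\R^3)$ and $y\in\R$ put
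$$
(T\xi)(y)=\lambda^{-1/2}\int_{\R^3}v(k)\,e^{i(k_\perp\cdot x_\perp+k_3y)}\,\xi(k)\,dk\,.
$$
The function $T\xi$ is bounded and continuous, since $v\xi\in L^1(\R^3)$. By Plancherel's theorem, the Schwarz inequality in $k_\perp$ and \eqref{eq:hyp},
$$
\|T\xi\|_{L^2(\R)}^2\leq\frac{2\pi}\lambda\int_\R\left(\int_{\R^2}|v\xi|\,dk_\perp\right)^2dk_3\leq\int_\Omega|\xi|^2\,dk\,,
$$
that is, $T^*T\leq1_\Omega$. Hence $U\xi=\big(T\xi,(1-T^*T)^{1/2}\xi\big)$ defines an isometry from $L^2(\R^3)$ into $L^2(\R)\oplus L^2(\R^3)$. Applying $U$ to each phonon gives an isometry
$$
\Gamma(U):\ \F\to\F\big(L^2(\R)\oplus L^2(\R^3)\big)=\F\big(L^2(\R)\big)\otimes\F\,,
$$
which does not depend on $t$.

Let $\psi_n(t,y)$, $y\in\R^n$, be the component of $\Gamma(U)\Psi(t)$ with $n$ particles in the first factor. It is symmetric in $y$ and takes values in the second factor $\F$, whose norm we denote by $|\cdot|$. Only finitely many $\psi_n$ are non-zero. Each is a finite sum of terms $f(t)\eta_1(y_1)\cdots\eta_n(y_n)\zeta$ with $f\in C_c^\infty(\R)$, $\zeta\in\F$ and bounded continuous $\eta_i\in L^2(\R)$. In particular, $\psi_n$ can be evaluated pointwise.

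The number operator of the first factor pulls back under $\Gamma(U)$ to the second quantization of $T^*T$, which is at most $\N_\Omega$. Thus
$$
(\Psi(t),\N_\Omega\Psi(t))_\F\geq\sum_{n\geq0}n\int_{\R^n}|\psi_n(t,y)|^2\,dy\,.
$$
Moreover, $[a_x(v),a^*(\xi)]=\sqrt\lambda\,(T\xi)(t)$. This means that $\Gamma(U)$ turns $a_x(v)$ into $\sqrt\lambda$ times the annihilation operator at the point $t$ in the first factor. In other words, the $n$-th component of $\Gamma(U)a_x(v)\Psi(t)$ is
$$
\sqrt{\lambda(n+1)}\ \psi_{n+1}(t,y,t)\,,\qquad y\in\R^n\,.
$$
We conclude that $\int_\R\big(\|\Psi'(t)\|_\F^2+(\Psi(t),(\N_\Omega+\Phi(v))\Psi(t))_\F\big)\,dt$ is bounded from below by
$$
Q[\psi]=\sum_{n\geq0}\iint_{\R\times\R^n}\Big(|\partial_t\psi_n|^2+n|\psi_n|^2-2\sqrt{\lambda(n+1)}\,|\psi_n(t,y)|\,|\psi_{n+1}(t,y,t)|\Big)\,dt\,dy\,.
$$
Since $\sum_n\|\psi_n\|^2=\int_\R\|\Psi(t)\|_\F^2\,dt$, Proposition \ref{pro:oned} is a consequence of the next two lemmas.

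\subsection{Completing the square}

\begin{lemma}
\label{lem:square}
For each $n\geq0$ let $w_{n,0}<w_{n,1}<\dots<w_{n,n}$ be real numbers, and put $d_{n,j}=w_{n+1,j+1}-w_{n+1,j}$ for $0\leq j\leq n$. Then
$$
Q[\psi]\geq\inf_{0\leq j\leq n}\left(n-w_{n,j}^2-\frac\lambda{d_{n,j}}\right)\ \sum_{l\geq0}\|\psi_l\|^2\,,
$$
where the infimum is over both $j$ and $n$.
\end{lemma}

\begin{proof}
For $y\in\R^n$ let $J=J(t,y)$ be the number of indices $i$ with $y_i<t$, and set $W_n(t,y)=w_{n,J}$. Fix $y\in\R^{n+1}$ with distinct entries. Then $W_{n+1}(\cdot,y)$ is a step function, which jumps by $d_{n,J(y_i,y)}$ at $t=y_i$. Expanding the square and integrating by parts gives
\begin{align*}
0&\leq\int_\R|\partial_t\psi_{n+1}+W_{n+1}\psi_{n+1}|^2\,dt\\
&=\int_\R\left(|\partial_t\psi_{n+1}|^2+W_{n+1}^2|\psi_{n+1}|^2\right)dt-\sum_{i=1}^{n+1}d_{n,J(y_i,y)}\,|\psi_{n+1}(y_i,y)|^2\,.
\end{align*}
We integrate over $y$. By symmetry the $n+1$ terms of the sum contribute equally. Renaming $y_{n+1}$ as $t$ in the last of them, we obtain
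\begin{equation}
\label{eq:trace}
(n+1)\iint_{\R\times\R^n}d_{n,J}\,|\psi_{n+1}(t,y,t)|^2\,dt\,dy\leq\|\partial_t\psi_{n+1}\|^2+\|W_{n+1}\psi_{n+1}\|^2\,.
\end{equation}
On the other hand, for all $(t,y)\in\R\times\R^n$,
$$
2\sqrt{\lambda(n+1)}\,|\psi_n(t,y)|\,|\psi_{n+1}(t,y,t)|\leq\frac\lambda{d_{n,J}}\,|\psi_n(t,y)|^2+(n+1)\,d_{n,J}\,|\psi_{n+1}(t,y,t)|^2\,.
$$
We insert this into $Q[\psi]$ and use \eqref{eq:trace}. The kinetic terms with $n\geq1$ cancel. Dropping the one with $n=0$ and subtracting $\|W_0\psi_0\|^2$, we arrive at
$$
Q[\psi]\geq\sum_{n\geq0}\iint_{\R\times\R^n}\left(n-w_{n,J}^2-\frac\lambda{d_{n,J}}\right)|\psi_n(t,y)|^2\,dt\,dy\,,
$$
which implies the claim.
\end{proof}

\subsection{Choice of the weights}

We would like $w_{n,j}^2+\lambda/d_{n,j}$ to be independent of $j$. If $j$ were a continuous variable, this would be the equation $(\kappa^2-w^2)\,dw=\lambda\,dj$ with a constant $\kappa$. Its solution runs from $-\kappa$ to $\kappa$ over a $j$-interval of length $n$ precisely when $4\kappa^3/3=\lambda n$. This motivates the choice made in the following proof.

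\begin{lemma}
\label{lem:weights}
The numbers $w_{n,j}$ in Lemma \ref{lem:square} can be chosen such that
$$
n-w_{n,j}^2-\frac\lambda{d_{n,j}}\geq-\frac{\lambda^2}{12}-2\lambda-2\qquad\text{for all}\quad0\leq j\leq n\,.
$$
\end{lemma}

\begin{proof}
Let $\omega:[0,1]\to[-1,1]$ be the inverse of the increasing function $r\mapsto(2+3r-r^3)/4$, and let $u=1-\omega^2\geq0$. On $(0,1)$ we have $\omega'=4/(3u)$ and hence $(u^2)'=-16\,\omega/3$. It follows that
\begin{equation}
\label{eq:holder}
|u(s)-u(s')|^2\leq|u(s)^2-u(s')^2|\leq\tfrac{16}3\,|s-s'|\qquad\text{for}\quad s,s'\in[0,1]\,.
\end{equation}
We set $w_{0,0}=0$ and, for $n\geq1$,
$$
w_{n,j}=\kappa_n\,\omega(j/n)\,,\qquad\kappa_n=(3\lambda n/4)^{1/3}\,.
$$

Fix $0\leq j\leq n$ and write $\kappa=\kappa_{n+1}$, so that $n+1=4\kappa^3/(3\lambda)$. Let $I=\big[\frac j{n+1},\frac{j+1}{n+1}\big]$. By the mean value theorem there is an $s$ in the interior of $I$ with
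$$
d_{n,j}=\frac{\kappa\,\omega'(s)}{n+1}=\frac\lambda{\kappa^2u(s)}\,.
$$
There is also an $s'\in I$ with $w_{n,j}^2\leq\kappa^2(1-u(s'))$. Indeed, for $n\geq1$ we take $s'=j/n\in I$ and use $\kappa_n\leq\kappa$, while for $n=0$ any $s'$ will do. Since $\frac{16}3|I|=4\lambda/\kappa^3$, we learn from \eqref{eq:holder} that
$$
w_{n,j}^2+\frac\lambda{d_{n,j}}\leq\kappa^2\big(1+u(s)-u(s')\big)\leq\kappa^2+2\sqrt{\lambda\kappa}\leq\kappa^2+\kappa+\lambda\,.
$$
Finally, with $\delta=\kappa-\lambda/2$,
$$
n+1-\kappa^2=\frac{4\kappa^3}{3\lambda}-\kappa^2=-\frac{\lambda^2}{12}+\frac{4\kappa+\lambda}{3\lambda}\,\delta^2\geq-\frac{\lambda^2}{12}+\frac{\delta^2}3\,.
$$
Combining the last two estimates and using $\delta^2/3-\delta\geq-3/4$, we get
$$
n-w_{n,j}^2-\frac\lambda{d_{n,j}}\geq-\frac{\lambda^2}{12}+\frac{\delta^2}3-\delta-\frac{3\lambda}2-1\geq-\frac{\lambda^2}{12}-\frac{3\lambda}2-\frac74\,.
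$$
This proves the lemma, and with it Proposition \ref{pro:oned}.
\end{proof}

\end{document}
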